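\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\bary}{\operatorname{bar}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\eps{{\varepsilon}}
\def\la{{\lambda}}
\def\La{{\Lambda}}
\def\s{\sigma}
\def\tB{\widetilde B}
\numberwithin{equation}{section}

\title{Footprints of the free loop space in persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian manifold, $\La^{<\la}M$ the space of its free loops of energy less than $\la^2$, and $S_T$ a circle of length $T$. We prove that the Rips complex of the Riemannian product $M\times S_T$ at scale $\sqrt{l^2T^2+\la^2}/(2l+1)$ is homotopy equivalent to the $2l$-fold suspension of $S^1\times \La^{<\la}M$, once $l$ and then $T$ exceed explicit bounds. A direct summand version holds for every $T$.

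Hence the Rips barcodes of these products determine the persistent homology of the energy functional. For a generic metric they determine the entire length spectrum of $M$, with multiplicities and Morse indices. The circle cannot be omitted: there are continuous families of hyperbolic surfaces with constant Rips persistent homology and varying length spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Closed geodesics of a closed Riemannian manifold $M$ are the non-constant critical points of the energy on the free loop space of $M$. Since Morse they have been studied through the sublevel sets $\La^{<\la}M$, which consist of loops of energy less than $\la^2$. The topology of these sets changes only when $\la$ passes the length of a closed geodesic. For a generic metric their filtration records every such length.

The Rips filtration $\{\Rips(M,r)\}_{r>0}$ appears to be a much coarser object. It is built from finite sets of points, it begins with the homotopy type of $M$ \cite{Haus}, and it is contractible once $r$ exceeds the diameter. Few of the homotopy types in between are known. The basic exception is the theorem of Adamaszek and Adams \cite{AA}: the Rips complex of a circle $S_T$ of length $T$ becomes the sphere $S^{2l+1}$ as $r$ passes $lT/(2l+1)$.

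Virk \cite{Foot} used this theorem to show that suitably isolated geodesic circles, i.e., isometrically embedded circles, leave footprints in the persistent homology of a surface. He raised the question of how much of the length spectrum persistent homology encodes. A geodesic circle is at most twice as long as the diameter, so for a generic metric geodesic circles account for only finitely many lengths.

We show that persistent homology encodes the whole length spectrum of a generic manifold after multiplication by circles, and that it need not do so before. Put
\begin{equation}\label{EqScale}
r(\la)=\frac{\sqrt{l^2T^2+\la^2}}{2l+1},\qquad l\geq 1.
\end{equation}
Let $D$ be the diameter of $M$, and let $\kappa$ be a convexity radius of $M$, as specified in Section \ref{SectPre}.
\begin{itemize}
\item If $T\geq(2l+1)D$, then for $0<\la\leq\kappa\sqrt{2l+1}$ there are homotopy equivalences
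$$
\Rips\big(M\times S_T,\,r(\la)\big)\ \simeq\ \Sigma^{2l}\big(S^1\times\La^{<\la}M\big),
$$
which commute with inclusions (Theorem \ref{ThmMain}). For $M$ a point the right side is the sphere of Adamaszek and Adams.
\item For every $T$, the persistent homology of $\La^{<\la}M$ in the range $\la\leq T/2$ is a direct summand of the Rips persistent homology of $M\times S_T$, shifted up by $2l+1$ dimensions, for each large $l$ (Theorem \ref{ThmSummand}).
\item Twisting a hyperbolic surface along a separating simple closed geodesic of length at most $1$ does not change its Rips persistent homology in any dimension or at any scale, while the length spectrum varies (Theorem \ref{ThmTwist}).
\end{itemize}

These results have the following consequences.
\begin{enumerate}
\item For a generic metric, and for every metric of negative curvature, the Rips barcodes of the products $M\times S_T$ determine the lengths and Morse indices of all closed geodesics of $M$ (Theorem \ref{ThmSpectrum}). The geodesics may be arbitrarily long, self-intersecting, contractible or unstable.
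\item The same barcodes determine the Laplace spectrum of a hyperbolic surface, the isometry type of a generic hyperbolic surface, and the topological entropy of the geodesic flow of any closed surface (Remark \ref{RemCons}).
\item The barcode of a single closed manifold can detect infinitely many distinct prime closed geodesics, none of which is a geodesic circle (Corollary \ref{CorInfinite}).
\end{enumerate}

The idea of the proof is as follows. The sphere $S^{2l+1}$ is created by star polygons with $2l+1$ vertices that wind $l$ times around $S_T$. In $M\times S_T$ each vertex of such a polygon also has a position in $M$, and these positions form a discrete loop. Requiring all sides to be shorter than $r(\la)$ essentially requires this loop to have energy below $\la^2$. We show that the rest of the complex contributes only the suspension.

\medskip
\textbf{Related work}:
One-dimensional persistence of geodesic spaces is described in \cite{ZV}. Higher-dimensional footprints of geodesic circles are the subject of \cite{Foot} and, for selective Rips complexes, of \cite{Sel}. M\'emoli and Wang \cite{MW} give a general necessary condition for the homotopy type of a Rips complex to change, in terms of stationary configurations. This condition does not identify the new homotopy type. The barcode of the energy functional is studied in \cite{GGM}. We are not aware of an earlier identification of this barcode with a part of a Rips barcode. Non-isometric geodesic spaces with equal Rips barcodes are known, for example a circle with and without attached trees \cite{LMO}.

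Several of our tools have earlier sources. The division of a subset of the circle into an odd number of clusters follows Moy \cite{Moy}. Odd trigonometric moments were applied to thickenings of the circle by Adams, Bush and Frick \cite{ABF}. The barycentres in Section \ref{SectPoly} are those of Hausmann \cite{Haus}, and the shortening process used there is Birkhoff's. Section \ref{SectTwist} combines deformation contractions, as used in \cite{Foot}, with a coning argument similar to those of \cite{Glue}.

\medskip
Section \ref{SectPre} fixes notation. Section \ref{SectClusters} filters the Rips complex by the number of clusters, and Section \ref{SectPoly} compares the last stage with the loop space. The two footprint theorems are proved in Sections \ref{SectMain} and \ref{SectSummand} and applied to the length spectrum in Section \ref{SectSpectrum}. Section \ref{SectTwist} treats twists, and Section \ref{SectExample} interprets the barcode in an example.

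\section{Preliminaries}\label{SectPre}

The (open) \textbf{Rips complex} $\Rips(X,r)$ of a metric space $X$ has as simplices the finite subsets of diameter less than $r$. It carries the CW topology, and we regard its points as finitely supported probability measures on $X$. For compact $X$ and field coefficients, its persistent homology is a direct sum of interval modules, which form the \textbf{barcode} \cite{LMO}. We write $S_T=\RR/T\ZZ$, $S^1=\RR/\ZZ$, and $r_j=j/(2j+1)$. Products carry the metric $d^2=d_M^2+d_{S_T}^2$.

Let $\DD^{2j}\subset\CC^j$ be the closed unit ball. For a non-empty space $Y$, we realize the iterated suspension $\Sigma^{2j}Y$ by attaching $\DD^{2j}\times Y$ to $S^{2j-1}$ along the projection $S^{2j-1}\times Y\to S^{2j-1}$.

Throughout, $M$ is a closed connected smooth Riemannian manifold of positive dimension, with diameter $D$ and injectivity radius $\inj M$. A subset of $M$ or $M\times \RR$ is \textbf{convex} if any two of its points are joined by a unique shortest geodesic, and this geodesic lies in the subset. We fix $\kappa\in(0,\frac12\inj M]$ such that all open balls of radius at most $\kappa$ are convex and $d(y,\cdot)$ is convex along geodesics in $B(y,\kappa)$ for each $y$. Every small $\kappa$ has these properties \cite{Pet}. Note that $\kappa\leq D/2$.

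The \textbf{free loop space} consists of the $W^{1,2}$ maps $c\colon S^1\to M$, and
$$
\La^{<\la}=\La^{<\la}M=\Big\{c\ :\ \int_0^1|\dot c|^2<\la^2\Big\}.
$$
For $x\in M^N$, with indices modulo $N$, put $d_i=d(x_i,x_{i+1})$. If all $d_i<\inj M$, let $c_x$ be the loop with $c_x(i/N)=x_i$ that follows shortest geodesics at constant speed in between. Its energy is $N\sum d_i^2$.

\begin{Thm}[{\cite{Bott}; see also \cite[\S16]{Mil}}]\label{ThmBroken}
If $\la/\sqrt N<\inj M$, then $x\mapsto c_x$ is a homotopy equivalence from $W_\la=\{x\in M^N : N\sum d_i^2<\la^2\}$ to $\La^{<\la}$.
\end{Thm}

We use the gluing theorem for homotopy equivalences and the following form of the nerve theorem; see \cite[Section 4.G]{Hat}.

\begin{Lem}\label{LemNerve}
Let $f\colon K\to P$ be a map from a CW complex covered by subcomplexes $K_a$ to a paracompact space covered by open sets $P_a$, with $f(K_a)\subset P_a$. Suppose that for each non-empty finite set of indices, $\bigcap K_a$ and $\bigcap P_a$ are both empty or both contractible. Then $f$ is a homotopy equivalence.
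\end{Lem}

\section{Clusters}\label{SectClusters}

In this section $T=1$, $X=M\times S^1$, $0<r<1/2$, and $K=\Rips(X,r)$. We use only that $M$ is a metric space, so the results also apply when $M$ is a point. Put
$$
\delta(x,y)=\tfrac12-\sqrt{r^2-d(x,y)^2}\quad\text{if } d(x,y)<r,\qquad \delta(x,y)=\infty\quad\text{otherwise}.
$$
Then $\delta\geq\frac12-r>0$. For $p=(x,u)\in M\times\RR$ we call $u$ the \textbf{height} of $p$, write $p+s=(x,u+s)$, and denote the image of $p$ in $X$ by $[p]$. Define an open relation by
$$
(x,u)\prec(y,v)\iff v-u>\delta(x,y).
$$
For sets, $A\prec A'$ means that $p\prec p'$ for all $p\in A$ and $p'\in A'$. Points $p,p'$ are \textbf{comparable} if $p\prec p'$ or $p'\prec p$. The distance between $u$ and $v+\frac12$ in $S^1$ is $\frac12-\min_{k\in\ZZ}|v+k-u|$. Therefore
\begin{equation}\label{EqComp}
d\big([p],[p'+\tfrac12]\big)<r\iff p \text{ is comparable with } p'+k \text{ for every } k\in\ZZ.
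\end{equation}

\begin{Def}
Let $j\geq0$ and $n=2j+1$. A \textbf{cluster sequence of type $j$} is a sequence $C=(C_i)_{i\in\ZZ}$ of non-empty finite subsets of $M\times\RR$ such that
\begin{enumerate}
\item $C_{i+n}=C_i+\frac12$ for all $i$, and
\item $C_i\prec C_k$ whenever $k-i$ is odd and positive.
\end{enumerate}
Its \textbf{clusters} are the sets $\s_i=[C_i+\frac i2]\subset X$, which depend only on $i$ modulo $n$. Their union is denoted by $\s(C)$. The \textbf{shift} $\tau$ is given by $(\tau C)_i=C_{i+2}$.
\end{Def}

\begin{Lem}\label{LemClusters}
The rule $C\mapsto\s(C)$ is a bijection from $\tau$-orbits of cluster sequences to simplices of $K$. In particular, each simplex has a type. If $\s$ has type $j$, then:
\begin{enumerate}
\item the clusters $\s_0,\ldots,\s_{2j}$ partition $\s$, and $C_i\to\s_i$ is bijective;
\item a face of $\s$ has type $j$ if it meets every cluster, and smaller type otherwise;
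\item $r>r_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
Given a non-empty finite $\s\subset X$, let $A$ be its preimage in $M\times\RR$. Call the points of $A$ even and those of $A+\frac12$ odd. By \eqref{EqComp}, $\s$ is a simplex exactly when every even point is comparable with every odd point. In that case points of different parity have different heights. Ordered by height, the points fall into maximal runs $C_i$ of alternating parity. We number the runs so that $C_i$ has the parity of $i$, which determines the numbering up to powers of $\tau$. Translation by $\frac12$ preserves the order and exchanges parities, so it raises the index by an odd positive number. Thus $C$ is a cluster sequence with $\s(C)=\s$.

Conversely, let $C$ be a cluster sequence. Since $n$ is odd and $C_{i+2n}=C_i+1$, the union $A$ of the $C_i$ with $i$ even is the preimage of $\s(C)$. The union of the others is $A+\frac12$. So $\s(C)$ is a simplex whose runs are the $C_i$.

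The sets $C_0,C_2,\ldots,C_{2n-2}$ are disjoint and together contain exactly one lift of each vertex, which gives (1). Deleting vertices preserves the number of runs per period if no run is emptied, and decreases it otherwise, which gives (2). Adding $n$ consecutive height differences gives $\frac12>n(\frac12-r)$, which is (3).
\end{proof}

The type of a simplex and its partition into clusters are determined by the circle coordinates of its vertices. They do not depend on $r$. Let $K_j\subset K$ be the subcomplex of simplices of type at most $j$.

Let $\tB_j$ be the CW complex with one cell $\Delta(C_0)\times\cdots\times\Delta(C_{2j})$ for each cluster sequence of type $j$, where $\Delta(C_i)$ is the simplex spanned by $C_i$. A point of $\tB_j$ is a sequence $(\mu_i)$ of probability measures whose supports form such a sequence, with $\mu_{i+n}$ the translate of $\mu_i$ by $\frac12$. The shift permutes the cells freely, so $\tB_j$ is an infinite cyclic covering of
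$$
B_j=\tB_j/\tau .
$$
For $b\in B_j$, the images of the $\mu_i$ on the clusters $\s_i$ are $2j+1$ points of $K$. They span a $2j$-simplex $\Delta_b$ with $\partial\Delta_b\subset K_{j-1}$. Each point of $K_j\setminus K_{j-1}$ lies in the interior of exactly one $\Delta_b$, found by normalizing its restrictions to the clusters. In particular, $K_0=B_0$.

To see how these simplices are attached, let $\theta$ be the circle coordinate and consider the \textbf{moments}
$$
z_k(\nu)=\int e^{2\pi\sqrt{-1}\,(2k+1)\theta}\,d\nu,\qquad m_j=(z_0,\ldots,z_{j-1})\colon K\to\CC^j .
$$

\begin{Lem}\label{LemMoments}
Let $j\geq1$. The map $m_j$ has no zero on $K_{j-1}$. For $b\in B_j$, it maps $\Delta_b$ affinely and bijectively onto a $2j$-simplex with the origin in its interior.
\end{Lem}

\begin{proof}
Take a cluster sequence $C$ with any number $n$ of clusters, and signs $\eps_i=\pm1$ indexed by $\ZZ/n$. Let $I$ be the set of $i\in\{0,\ldots,n-1\}$ with $\eps_i=\eps_{i+1}$. Since $n$ is odd, so is $|I|$. For $i\in I$ choose $a_i$ strictly between the heights of $C_i$ and those of $C_{i+1}$, and put
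$$
f(u)=\pm\prod_{i\in I}\sin 2\pi(u-a_i).
$$
This trigonometric polynomial involves only the frequencies $1,3,\ldots,|I|$. It changes sign between $C_i$ and $C_{i+1}$ exactly when $\eps_i=\eps_{i+1}$, and it has no other zeros. With the right overall sign, it therefore has sign $(-1)^i\eps_i$ on $C_i$. As $f(u+\frac12)=-f(u)$, it has sign $\eps_i$ on $\s_i$. If $|I|\leq2j-1$, then $\int f\,d\nu$ is a real linear function of $m_j(\nu)$.

For $n\leq2j-1$ take all $\eps_i=1$. Then $\int f\,d\nu>0$ on the simplex $\s(C)$, which proves the first claim.

Now let $n=2j+1$, and let $\nu_i$ be the vertices of $\Delta_b$. The $2j+1$ vectors $m_j(\nu_i)\in\RR^{2j}$ satisfy a non-trivial relation $\sum t_im_j(\nu_i)=0$. Suppose the $t_i$ are neither all positive nor all negative. Then there are non-constant signs with $\eps_it_i\geq0$. For these signs $|I|\leq2j-1$, and so $0=\sum t_i\int f\,d\nu_i>0$, a contradiction. Thus the coefficients of every non-trivial relation have one strict sign. It follows that the vectors are affinely independent and that the origin is a strictly positive convex combination of them.
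\end{proof}

Let $o(b)$ be the zero of $m_j$ in $\Delta_b$, with $o(b)=b$ for $j=0$. For $w\in S^{2j-1}$, let $\varphi(w,b)$ be the point of $\partial\Delta_b$ at which $m_j$ is a positive multiple of $w$. Define
$$
\chi\colon\DD^{2j}\times B_j\to K_j,\qquad \chi(tw,b)=(1-t)\,o(b)+t\,\varphi(w,b),
$$
and write $\hat m_j=m_j/|m_j|\colon K_{j-1}\to S^{2j-1}$.

\begin{Prop}\label{PropJoin}
For $j\geq1$, the map $\chi$ presents $K_j$ as $K_{j-1}\cup_\varphi(\DD^{2j}\times B_j)$. The map $\hat m_j$ and the identity of $\DD^{2j}\times B_j$ define a map
$$
J_j\colon K_j\to\Sigma^{2j}B_j,
$$
which is a homotopy equivalence if $\hat m_j\colon K_{j-1}\to S^{2j-1}$ is one.
\end{Prop}

\begin{proof}
By Lemma \ref{LemMoments}, $\chi$ is continuous and maps $(\DD^{2j}\setminus S^{2j-1})\times B_j$ bijectively onto $K_j\setminus K_{j-1}$. Each closed simplex of type $j$ is the image of the compact product of $\DD^{2j}$ with a closed cell, so $K_j$ has the quotient topology. The composition $\hat m_j\varphi$ is the projection to $S^{2j-1}$. Hence $J_j$ is well defined, and the gluing theorem gives the last claim.
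\end{proof}

By Lemma \ref{LemMoments} for $j+1$, the number $z_j(o(b))$ is non-zero for $b\in B_j$. Let $\zeta_j(b)$ be its normalization to the unit circle of $\CC$.

\begin{Lem}\label{LemLow}
Let $n=2j+1$, and suppose $\delta<\frac1{2n}$ on $M\times M$. Then $\tB_j$ is contractible, and $\zeta_j$ is a homotopy equivalence from $B_j$ to the unit circle.
\end{Lem}

\begin{proof}
For $t\in[0,1]$, let $F_t$ move each point $(x,u)\in C_i$ to $(x,(1-t)u+t\frac i{2n})$. The inequalities defining a cluster sequence hold at $t=0$, and by assumption at $t=1$. Hence they hold for all $t$.

Let $L\subset\tB_j$ be a finite subcomplex. Pushing measures forward gives maps $F_t\colon L\to\tB_j$. If $|t-t'|$ is small, then the termwise union $F_tC\cup F_{t'}C$ is a cluster sequence for every cell $C$ of $L$. Indeed, only the finitely many strict inequalities with $0\leq i<n$ and $0<k-i<2n$ need to be checked. So $F_t$ and $F_{t'}$ are linearly homotopic, and the inclusion of $L$ is homotopic to $F_1$. The image of $F_1$ lies in a single cell of the form $C_i=A\times\{\frac i{2n}\}$, with $A\subset M$ finite. Such cells exist by assumption, so $\tB_j$ is non-empty and contractible. Thus $B_j$ is a $K(\ZZ,1)$.

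Fix $x\in M$, and let $v_s$ be the vertex of $\tB_j$ with $C_i=\{(x,s+\frac i{2n})\}$. Then $\tau v_0=v_{1/n}$. A generator of $\pi_1(B_j)$ is obtained by letting $s$ run through a fine subdivision of $[0,1/n]$ and joining consecutive $v_s$ by straight segments. The simplex $\s(v_s)$ is the regular $n$-gon with circle coordinates $s+\frac1n\ZZ$. Its uniform measure has $m_j=0$ and $z_j=e^{2\pi\sqrt{-1}\,ns}$. Along each segment, $o$ is therefore the corresponding convex combination of two uniform measures. So $\zeta_j$ has degree one on the generator.
\end{proof}

\begin{Prop}\label{PropSphere}
Let $l\geq1$, and suppose $\delta<\frac1{2(2l-1)}$ on $M\times M$. Then $\hat m_l\colon K_{l-1}\to S^{2l-1}$ is a homotopy equivalence.
\end{Prop}

\begin{proof}
Lemma \ref{LemLow} applies to all $j<l$. In particular, $\hat m_1=\zeta_0$ is an equivalence. Suppose $\hat m_j$ is an equivalence, with $1\leq j<l$. Compose $J_j$ with the equivalence
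$$
\Sigma^{2j}B_j\to S^{2j+1},\qquad (w,b)\mapsto\big(w,\sqrt{1-|w|^2}\,\zeta_j(b)\big).
$$
Where $m_j\neq0$, the first $j$ coordinates of the composition are a positive multiple of $m_j$. Where $m_j=0$, the composition equals $\hat m_{j+1}$. It is thus nowhere antipodal to $\hat m_{j+1}$, and the two maps are homotopic.
\end{proof}

\begin{Rem}\label{RemAA}
Let $M$ be a point and $r_l<r\leq r_{l+1}$. Then $K=K_l$ and $\delta<\frac1{2(2l+1)}$. Hence $\hat m_{l+1}\colon\Rips(S^1,r)\to S^{2l+1}$ is a homotopy equivalence, in agreement with \cite{AA}.
\end{Rem}

\section{Spaces of polygons}\label{SectPoly}

In this section we relate $B_l$ to the loop space. We assume that
\begin{equation}\label{EqStanding}
T=1,\qquad N=2l+1\geq3,\qquad 0<\la\leq\min\{\tfrac12,\kappa\sqrt N\},\qquad r=r(\la).
\end{equation}
Since $Nr_{l+1}=l+\frac1{2l+3}$ and $\la^2\leq\frac14<\frac{2l}{2l+3}$, we have $r_l<r<r_{l+1}$. By Lemma \ref{LemClusters}(3), $K=K_l$.

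Besides $W_\la$, we consider two further open subsets of $M^N$:
$$
V_\la=\{x: \text{all } d_i<\la/N\},\qquad
Q_\la=\Big\{x:\text{all } d_i<r \text{ and } \sum_{i\in\ZZ/N}\sqrt{r^2-d_i^2}>l\Big\}.
$$

\begin{Lem}\label{LemBirkhoff}
We have $V_\la\subset Q_\la\subset W_\la$, and both inclusions are homotopy equivalences. All $x\in W_\la$ satisfy $d_i<\kappa$ for every $i$.
\end{Lem}

\begin{proof}
The first inclusion follows from $r^2-(\la/N)^2=(l/N)^2$. For $x\in Q_\la$, the Cauchy--Schwarz inequality gives $l^2<N\sum(r^2-d_i^2)=l^2+\la^2-N\sum d_i^2$, so $x\in W_\la$. For $x\in W_\la$ we have $d_i<\la/\sqrt N\leq\kappa$.

Let $x\in W_\la$. Move $x_i$ along the shortest geodesic to the midpoint of $x_{i-1}$ and $x_{i+1}$. This motion depends continuously on $x$ and takes place in $B(x_{i-1},\kappa)\cap B(x_{i+1},\kappa)$. Put $\bar d=(d_{i-1}+d_i)/2$. By convexity, at time $t$ the two adjacent distances are at most $(1-t)d_{i-1}+t\bar d$ and $(1-t)d_i+t\bar d$. So neither $\max d_k$ nor $\sum\phi(d_k)$, for $\phi$ convex and non-decreasing, exceeds its initial value. The motion therefore preserves each of $V_\la$, $Q_\la$ and $W_\la$.

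Let $\Psi$ be the result of performing these moves for $i=0,\ldots,N-1$ in turn, and let $e(x)=\sum d_i^2$. If $e(\Psi x)=e(x)$, then each $x_i$ is already the midpoint of its neighbours. All $d_i$ are then equal, so $x\in V_\la$. For any $x\in W_\la$ the orbit $\Psi^kx$ stays in the compact set $\{e\leq e(x)\}\subset W_\la$. A limit point $y$ of the orbit satisfies $e(\Psi y)=e(y)$, and so lies in the open set $V_\la$. Hence the increasing open sets $\Psi^{-k}(V_\la)$ cover $W_\la$, and each compact subset of $W_\la$ is carried into $V_\la$ by a power of $\Psi$.

Since $\Psi$ is homotopic to the identity through maps preserving all three sets, the inclusions of $V_\la$ into $Q_\la$ and $W_\la$ are weak equivalences. All three spaces are manifolds, which completes the proof.
\end{proof}

Let $P_\la$ be the space of sequences $p=(p_i)_{i\in\ZZ}$ of points $p_i=(x_i,u_i)\in M\times\RR$ with
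$$
p_{i+N}=p_i+\tfrac12,\qquad p_i\prec p_{i+1}.
$$
We topologize it as an open subset of $(M\times\RR)^N$. The shift $\tau$ acts on $P_\la$. The function $s(p)=\sum_{i=0}^{N-1}(u_i-\frac i{2N})$ satisfies $s(\tau p)=s(p)+1$.

\begin{Lem}\label{LemPoly}
For $p\in P_\la$, the polygon $x=(x_i)$ lies in $Q_\la$. The map
$$
\eta\colon P_\la\to\RR\times\La^{<\la},\qquad \eta(p)=\Big(s(p),\ t\mapsto c_x\big(t-\tfrac{2s(p)}N\big)\Big)
$$
is a homotopy equivalence, and it intertwines $\tau$ with $(s,c)\mapsto(s+1,c)$.
\end{Lem}

\begin{proof}
The $N$ numbers $u_{i+1}-u_i-\delta(x_i,x_{i+1})$ are positive, and their sum is $\sum\sqrt{r^2-d_i^2}-l$. So $x\in Q_\la$. Dividing these numbers by their sum, and recording also $s(p)$ and $x$, identifies $P_\la$ with the product of an open simplex and $\RR\times Q_\la$. By Lemma \ref{LemBirkhoff} and Theorem \ref{ThmBroken}, $p\mapsto(s(p),c_x)$ is a homotopy equivalence. The map $\eta$ differs from it by a homeomorphism of $\RR\times\La^{<\la}$. Finally, $\tau$ replaces $c_x(t)$ by $c_x(t+\frac2N)$ and $s$ by $s+1$, so it fixes the second component of $\eta$.
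\end{proof}

It remains to compare the combinatorial object $\tB_l$ with the manifold $P_\la$.

\begin{Def}
A \textbf{box} is a sequence $U=(U_i)_{i\in\ZZ}$ of non-empty subsets of $M\times\RR$ with $U_{i+N}=U_i+\frac12$ and $U_i\prec U_{i+1}$. It is \textbf{finite} if all $U_i$ are finite, and \textbf{good} if all $U_i$ are open and convex.
\end{Def}

For a box $U$, the product $P(U)=U_0\times\cdots\times U_{N-1}$ lies in $P_\la$. Lemmas \ref{LemBirkhoff} and \ref{LemPoly} then give
\begin{equation}\label{EqStep}
U_i\subset B(y,\kappa)\times\RR\qquad\text{for every }(y,v)\in U_{i-1}\cup U_{i+1}.
\end{equation}

\begin{Lem}\label{LemBox}
Each finite box is contained in a good box.
\end{Lem}

\begin{proof}
As $\prec$ is open, we may first enlarge the given box to a box $U$ of open sets. Fix $i$, and let $Z=\{p:U_{i-1}\prec p\prec U_{i+1}\}$. Replacing $U_i$ and its translates by $Z$ and its translates gives a box, so $Z$ satisfies \eqref{EqStep}.

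For $q=(y,v)$, the function $\delta(\cdot,y)$ is convex on $B(y,\min\{\kappa,r\})$, being a convex increasing function of $d(\cdot,y)$. Hence $\{p:q\prec p\}$ and $\{p:p\prec q\}$ meet $B(y,\kappa)\times\RR$ in convex sets. By \eqref{EqStep}, $Z$ is an intersection of such sets, so it is convex. Its interior is convex too, because for $p\in Z$ and $0<t\leq1$ the map $\exp_p\circ\, t\exp_p^{-1}$ is a local diffeomorphism near $Z$ that takes $Z$ into itself.

Replace $U_i$ by the interior of $Z$, which contains it. Doing this for $i=0,\ldots,N-1$ in turn produces a good box.
\end{proof}

We now define barycentres as in \cite{Haus}. Choose a total order on $M$, and order $M\times\RR$ lexicographically. Let $\mu$ be a finitely supported probability measure on some $B(y,\kappa)\times\RR$. If $\mu$ is a single point, let $\bary\mu$ be that point. Otherwise write $\mu=(1-t)\mu'+tp$, where $p$ is the largest point of the support and $t$ is its mass. Let $\bary\mu$ be the point at fraction $t$ of the shortest geodesic from $\bary\mu'$ to $p$.

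The map $\bary$ is continuous on each simplex and commutes with translations in height. The point $\bary\mu$ lies in every convex set containing the support of $\mu$, and its height is the mean height of $\mu$.

A cluster sequence of type $l$ is a finite box. By Lemma \ref{LemBox} we obtain a $\tau$-equivariant map
$$
\beta\colon\tB_l\to P_\la,\qquad (\mu_i)\mapsto(\bary\mu_i).
$$
The composition $\eta\beta$ descends to a map
$$
h\colon B_l\to S^1\times\La^{<\la}.
$$

\begin{Prop}\label{PropTop}
If $\sup\delta\leq3(\frac12-r)$, then $h$ is a homotopy equivalence.
\end{Prop}

\begin{proof}
In a box, the height of a point of $U_k$ exceeds that of a point of $U_i$ by more than $3(\frac12-r)$ whenever $k-i\geq3$. By assumption, then, every finite box is a cluster sequence.

For a good box $U$, let $\tB(U)\subset\tB_l$ consist of the cells $C$ with $C_i\subset U_i$ for all $i$. This subcomplex is non-empty, and any finitely many of its cells lie in a single one of its cells. So it is contractible. The open set $P(U)$ is contractible by convexity, and $\beta(\tB(U))\subset P(U)$. By Lemma \ref{LemBox} these sets cover $\tB_l$ and $P_\la$.

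The termwise intersection of finitely many good boxes is a good box unless one of its terms is empty. Both $\tB(\cdot)$ and $P(\cdot)$ commute with such intersections. Lemma \ref{LemNerve} shows that $\beta$ is a homotopy equivalence. By Lemma \ref{LemPoly}, $\eta\beta$ is an equivariant map of infinite cyclic coverings and a homotopy equivalence. Hence $h$ is a weak equivalence, and both spaces have the homotopy type of CW complexes.
\end{proof}

\section{The footprint of the loop space}\label{SectMain}

Under the assumptions \eqref{EqStanding} we have constructed a map
$$
\Phi_\la=\Sigma^{2l}h\circ J_l\colon\ \Rips\big(M\times S^1,r(\la)\big)\to\Sigma^{2l}\big(S^1\times\La^{<\la}\big).
$$
Clusters, moments, barycentres and the formula for $\eta$ do not involve the scale. So for fixed $l$ the maps $\Phi_\la$ commute with the inclusions on both sides.

\begin{Thm}[Loop space footprint]\label{ThmMain}
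Let $M$ be a closed connected Riemannian manifold, $l\geq1$, and $T\geq(2l+1)D$. For $0<\la\leq\kappa\sqrt{2l+1}$ there are homotopy equivalences
$$
\Rips\Big(M\times S_T,\ \frac{\sqrt{l^2T^2+\la^2}}{2l+1}\Big)\longrightarrow\Sigma^{2l}\big(S^1\times\La^{<\la}M\big),
$$
which commute with the inclusions given by increasing $\la$.
\end{Thm}

\begin{proof}
Rescale so that $T=1$. Then $D\leq1/N$ and $\la\leq\frac12D\sqrt N<\frac12$, so \eqref{EqStanding} holds. We have
$$
r^2-D^2>\frac{l^2-1}{(2l+1)^2}\geq r_{l-1}^2,
$$
where the second inequality follows from $(l+1)(2l-1)^2=(l-1)(2l+1)^2+2$. Therefore
$$
\max\delta=\tfrac12-\sqrt{r^2-D^2}<\tfrac12-r_{l-1}=\tfrac1{2(2l-1)}.
$$
By Propositions \ref{PropSphere} and \ref{PropJoin}, $J_l$ is a homotopy equivalence.

Next we check that $\max\delta\leq3(\frac12-r)$. For $l\geq2$ this follows from $\frac1{2(2l-1)}\leq\frac3{2(2l+3)}=3(\frac12-r_{l+1})$. For $l=1$ we need $\sqrt{r^2-D^2}\geq3r-1$. Here $0<3r-1<\frac15$, and so
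$$
r^2-D^2\geq\tfrac19(3r+1)(3r-1)\geq\tfrac29(3r-1)\geq(3r-1)^2.
$$
By Proposition \ref{PropTop}, $h$ is a homotopy equivalence, and hence so is $\Phi_\la$.
\end{proof}

\begin{Rem}
The formula can be stated in terms of $X=M\times S_T$ alone. Let $\La_l^{<a}X$ be the space of loops in $X$ of energy less than $a^2$ that wind $l$ times around $S_T$. Linearly straightening the circle coordinate does not increase the energy. It deforms $\La_l^{<(2l+1)r(\la)}X$ onto a copy of $S^1\times\La^{<\la}M$. In the range of the theorem we thus have
$$
\Rips(X,r)\simeq\Sigma^{2l}\,\La_l^{<(2l+1)r}X .
$$
For $l=0$ and small $r$, the same formula is Hausmann's theorem $\Rips(X,r)\simeq X$.
\end{Rem}

\section{Footprint detection for circles of any length}\label{SectSummand}

If the circle is not long compared to $M$, we no longer control $K_{l-1}$. The map $\Phi_\la$ is still defined, however, and on a part of homology it has a section.

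\begin{Thm}[Footprint detection for all products]\label{ThmSummand}
Let $M$ be a closed connected Riemannian manifold, $T>0$, $l\geq1$, $k\geq0$, and let $G$ be an Abelian group. Put $\la_0=\min\{T/2,\kappa\sqrt{2l+1}\}$. Then the persistence module $\{H_k(\La^{<\la}M;G)\}_{0<\la\leq\la_0}$ is a direct summand of
$$
\big\{H_{k+2l+1}\big(\Rips(M\times S_T,r(\la));G\big)\big\}_{0<\la\leq\la_0}.
$$
\end{Thm}

We rescale to $T=1$, so that \eqref{EqStanding} holds. For $x\in V_\la$ consider the closed curve
$$
\gamma_x\colon S^1\to X,\qquad \gamma_x(\theta)=(c_x(2\theta),\theta).
$$
It runs through $c_x$ twice, so that nearly antipodal points of the circle have nearby positions in $M$.

\begin{Lem}\label{LemCurve}
If $x\in V_\la$ and $d(\theta,\theta')\leq r_l$, then $d(\gamma_x(\theta),\gamma_x(\theta'))<r$.
\end{Lem}

\begin{proof}
Let $a=d(\theta,\theta')>0$. The loop $c_x$ has period $1$ and speed less than $\la$. So the squared distance is less than $f(a)=a^2+\la^2\min\{2a,1-2a\}^2$. The function $f$ increases on $[0,\frac14]$ and is convex on $[\frac14,r_l]$, and $f(r_l)=r^2$. Since $\la\leq\frac12$, we also have
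$$
f(\tfrac14)=\tfrac1{16}+\tfrac14\la^2\leq\tfrac19(1+\la^2)\leq r^2.
$$
The last step is an equality for $l=1$, and follows from $r>\frac25$ for $l\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSummand}]
We construct homomorphisms
$$
H_k(V_\la)\xrightarrow{\ \iota\ }H_{k+2l+1}(K)\xrightarrow{\ \pi\ }H_k(\La^{<\la})
$$
that commute with increasing $\la$. We then show that $\pi\iota$ is, up to sign, the isomorphism induced by $x\mapsto c_x$.

\textbf{Definition of $\pi$.}
By Proposition \ref{PropJoin}, $H_{k+2l+1}(K,K_{l-1})\cong H_{k+1}(B_l)$. Let $\pi$ be the composition
$$
H_{k+2l+1}(K)\to H_{k+1}(B_l)\xrightarrow{h_*}H_{k+1}(S^1\times\La^{<\la})\to H_k(\La^{<\la}).
$$
The last map is the cap product with the generator of $H^1(S^1;\ZZ)$, followed by the projection.

\textbf{Definition of $\iota$.}
Call $x,y\in V_\la$ related if $d(\gamma_x(\theta),\gamma_y(\theta'))<r$ whenever $d(\theta,\theta')\leq r_l$. This relation is open and symmetric, and it is reflexive by Lemma \ref{LemCurve}. Let $E_\la$ be the simplicial complex of finite sets of pairwise related points. Open sets of pairwise related points cover $V_\la$, so the singular simplices contained in such sets compute $H_*(V_\la)$. Sending each of them to the affine simplex with the same vertices defines a homomorphism $H_k(V_\la)\to H_k(E_\la)$.

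Let $A\subset E_\la$ be a finite subcomplex. By compactness there is $q\in(r_l,r_{l+1}]$ such that the defining inequalities for related vertices of $A$ still hold when $d(\theta,\theta')<q$. Put $K'=\Rips(S^1,q)$. Pushing product measures forward by $(x,\theta)\mapsto\gamma_x(\theta)$ gives a map
$$
\Gamma\colon A\times K'\to K.
$$
Let $\omega\in H_{2l+1}(K';\ZZ)$ be the generator given by $\hat m_{l+1}$ in Remark \ref{RemAA}. These generators are compatible as $q$ decreases. Hence $\alpha\mapsto\Gamma_*(\alpha\times\omega)$ defines a homomorphism $H_k(E_\la)\to H_{k+2l+1}(K)$. Let $\iota$ be the composition of the two homomorphisms. Both commute with increasing $\la$.

\textbf{The composition.}
Represent a class of $H_k(V_\la)$ by $\alpha\in H_k(A)$, where $A\subset V_\la$ is a finite subcomplex of a triangulation. After subdividing, each simplex of $A$ lies in a product of convex balls that is contained in $V_\la$ and consists of pairwise related points. Thus $A$ is also a subcomplex of $E_\la$.

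Denote by $K'_{l-1}$, $B'_l$ and $\chi'$ the objects of Section \ref{SectClusters} for $K'$. The measure $\Gamma(a,\nu)$ projects to $\nu$ on the circle. So $\Gamma(a,\cdot)$ preserves types, clusters and moments, and it is affine. It induces a map $\Gamma_B\colon A\times B'_l\to B_l$ with
$$
\Gamma(a,\chi'(w,b))=\chi(w,\Gamma_B(a,b)).
$$
By Lemma \ref{LemLow} and Proposition \ref{PropSphere}, $B'_l\simeq S^1$ and $K'_{l-1}\simeq S^{2l-1}$. Hence $\omega$ maps to a generator $\omega'$ of $H_{2l+1}(K',K'_{l-1};\ZZ)\cong H_1(B'_l;\ZZ)$. It follows that $\iota\alpha$ maps to $\pm(\Gamma_B)_*(\alpha\times\omega')$ in $H_{k+1}(B_l)$.

The $S^1$-component of $h\Gamma_B(a,b)$ depends only on the mean heights of the clusters, so it is independent of $a$. As a map $B'_l\to S^1$ it has degree $\pm1$, because the shift increases $s$ by one. By naturality of the cap product, $\pm\pi\iota\alpha$ is the image of $\alpha$ under the loop component of $h\Gamma_B(\cdot,b_0)$, for any $b_0\in B'_l$. The sign depends only on $k$ and $l$.

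Let $b_0$ be the regular polygon with heights $\frac i{2N}$. Its $i$-th cluster is the point $\theta_i=\frac i{2N}+\frac i2$, and $\gamma_x(\theta_i)=(x_i,\theta_i)$. Moreover, $s=0$ at $b_0$. So the loop component is $a\mapsto c_{g(a)}$, where $g(a)_i$ is a barycentre of the $i$-th coordinates of the vertices of the simplex carrying $a$. For each simplex of $A$, the simplex and its image under $g$ lie in the same product of convex balls in $V_\la$. Hence $g$ is homotopic to the inclusion $A\subset V_\la$ along shortest geodesics.

Thus $\pm\pi\iota$ is induced by $x\mapsto c_x$. It is an isomorphism by Lemma \ref{LemBirkhoff} and Theorem \ref{ThmBroken}.
\end{proof}

\section{Detection of the length spectrum}\label{SectSpectrum}

We count closed geodesics as oriented curves up to a shift of the parameter, with iterates included. A metric is \textbf{bumpy} if all its closed geodesics are non-degenerate. Bumpy metrics are $C^\infty$-generic \cite{Ano}, and they include all metrics of negative curvature \cite{Kli}. A bumpy metric has finitely many closed geodesics below any given length. Let $n_k(\la)$ be the number of those with length $\la$ and Morse index $k$. Morse--Bott theory \cite{Bott,Kli} gives, for small $\eps>0$,
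\begin{equation}\label{EqBott}
\dim H_k\big(\La^{<\la+\eps},\La^{<\la-\eps};\ZZ/2\big)=n_k(\la)+n_{k-1}(\la).
\end{equation}

\begin{Thm}\label{ThmSpectrum}
Let $M$ and $M'$ be closed connected Riemannian manifolds, and let $G$ be a field. Suppose that $M\times S_T$ and $M'\times S_T$ have the same Rips barcodes over $G$ for an unbounded set of values $T$.
\begin{enumerate}
\item The filtrations $\{\La^{<\la}M\}_{\la>0}$ and $\{\La^{<\la}M'\}_{\la>0}$ have the same persistence diagrams over $G$ in all dimensions.
\item If $G=\ZZ/2$ and both metrics are bumpy, then $M$ and $M'$ have the same number of closed geodesics of each length and each Morse index.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix $0<a<b$, and let $\rho_k$ be the rank of $H_k(\La^{<a})\to H_k(\La^{<b})$. It is finite by Theorem \ref{ThmBroken}, since $W_a$ has compact closure in $W_b$. Choose $l$, and then $T$, so that Theorem \ref{ThmMain} applies to both manifolds for all $\la\leq b$. Consider the map induced on $H_{2l+k}$ by the inclusion of Rips complexes from scale $r(a)$ to scale $r(b)$. Its rank is $\rho_0-1$ for $k=0$, and $\rho_k+\rho_{k-1}$ for $k\geq1$. By induction on $k$, the numbers $\rho_k$ agree for $M$ and $M'$. These ranks determine the persistence diagrams, which proves (1).

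The left side of \eqref{EqBott} is the number of $k$-dimensional bars born at $\la$ plus the number of $(k-1)$-dimensional bars dying at $\la$. So (2) follows from (1), again by induction on $k$.
\end{proof}

The proof shows that the spectrum below a length $L$ can be read from a single barcode. It suffices to take $2l+1\geq(L/\kappa)^2$ and $T\geq(2l+1)D$. Without the bumpy assumption, we make no claim about degenerate closed geodesics that are invisible to the homology of the loop space.

\begin{Rem}\label{RemCons}
By Huber's theorem \cite[Chapter 9]{Bus}, the length spectrum of a closed oriented hyperbolic surface determines its Laplace spectrum. By Wolpert's theorem \cite{Wol}, it determines a generic such surface up to isometry. For any closed Riemannian surface, the barcode of the energy functional determines the topological entropy of the geodesic flow \cite[Corollary C]{GGM}. By Theorem \ref{ThmSpectrum}, all of this information is contained in the Rips barcodes of the products $M\times S_T$.
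\end{Rem}

We next consider the closed geodesics of a fixed product. A closed geodesic $\gamma\colon S^1\to M$ of length $\la$ gives closed geodesics $\gamma_l(t)=(\gamma(t),lTt)$ in $M\times S_T$, of length $|\gamma_l|=\sqrt{l^2T^2+\la^2}$. If $\gamma$ is prime, they are prime and pairwise distinct. For $l\geq2$ none of them is a geodesic circle, because half of $\gamma_l$ projects to a non-minimizing path in $S_T$.

\begin{Cor}\label{CorInfinite}
Suppose $M$ is bumpy and $\gamma$ is a closed geodesic of length $\la<T/2$. For every $l\geq1$ with $2l+1>(\la/\kappa)^2$, the number $|\gamma_l|/(2l+1)$ is an endpoint of a bar in the Rips barcode of $M\times S_T$ over $\ZZ/2$.
\end{Cor}

\begin{proof}
By \eqref{EqBott}, $\la$ is an endpoint of a bar of the loop space filtration. It lies in the interior of the range of Theorem \ref{ThmSummand}, and $r(\la)=|\gamma_l|/(2l+1)$. The claim follows from that theorem and the uniqueness of interval decompositions.
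\end{proof}

\section{Twists without a footprint}\label{SectTwist}

We now show that Theorem \ref{ThmSpectrum} fails if the circle factor is dropped. It fails on an open subset of the moduli space of hyperbolic surfaces of each genus.

We need two known results. A \textbf{deformation contraction} is a deformation retraction of a metric space onto a subspace during which all distances are non-increasing. If one exists, the inclusion of the subspace induces homotopy equivalences of open Rips complexes at all scales \cite[Proposition 2.2]{Haus}. The \textbf{metric thickening} $\Rips^m(Y,r)$ is the set $\Rips(Y,r)$ with the $1$-Wasserstein metric. The identity $\Rips(Y,r)\to\Rips^m(Y,r)$ is a weak homotopy equivalence \cite{Gil}.

\begin{Thm}\label{ThmTwist}
Let $Y$ be a closed oriented hyperbolic surface with a separating simple closed geodesic $\alpha$ of length at most $1$. Let $Y_t$ be obtained by cutting along $\alpha$ and regluing after a rotation by $t\in\RR$. For every $k$ and every Abelian group $G$, the persistence modules $\{H_k(\Rips(Y_t,r);G)\}_{r>0}$ are isomorphic for all $t$. The surfaces $Y_t$ have uncountably many different length spectra.
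\end{Thm}

\begin{proof}
Let $u\colon Y\to\RR$ be the signed distance from $\alpha$. By the collar lemma \cite[Theorem 4.1.1]{Bus}, the set $\{|u|\leq w\}$ with $\sinh w\,\sinh(|\alpha|/2)=1$ is a cylinder with metric $du^2+|\alpha|^2\cosh^2u\,d\theta^2$, $\theta\in S^1$. Here $w>1.4$. Consider the subspaces
$$
Y^\pm=\{\pm u\geq0\},\qquad U^\pm=\{\pm u\geq-\tfrac12\},\qquad U^0=U^+\cap U^-.
$$

\textbf{Step 1.} \emph{The inclusion of $L=\Rips(U^+,r)\cup\Rips(U^-,r)$ into $\Rips(Y,r)$ is a homotopy equivalence for every $r>0$.}

Fix $y\in\alpha$. A simplex outside $L$ has vertices $p^+$ and $p^-$ with $\pm u(p^\pm)>\frac12$. Any of its vertices $q$ with $u(q)\geq0$ satisfies
$$
d(y,q)\leq u(q)+\tfrac12<u(q)-u(p^-)\leq d(q,p^-)<r,
$$
and the case $u(q)\leq0$ is symmetric. So $\Rips(Y,r)$ is the union of $L$ and the closed star of $y$. Since $y\in U^0$, both the star and its intersection with $L$ are cones with apex $y$. This proves the claim.

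\textbf{Step 2.} \emph{There are deformation contractions of $U^\pm$ onto $Y^\pm$ and of $U^0$ onto $\alpha$.}

For $0\leq s\leq\frac12$, let $F_s$ be the map of $\{u\geq-w\}$ that fixes $Y^+$ and sends $(u,\theta)$ to $(\max\{u,-s\},\theta)$ in the collar. It does not increase the lengths of paths. A shortest path between points of $U^+$ stays in its domain. Indeed, an excursion from $u=-\frac12$ to $u=-w$ and back has length more than $1.8$, while the circle $u=-\frac12$ has length less than $1.2$. So $F_s$ is $1$-Lipschitz on $U^+$.

Since $F_{s'}F_s=F_{s'}$ for $s'\leq s$, decreasing $s$ from $\frac12$ to $0$ is a deformation contraction of $U^+$ onto $Y^+$. The case of $U^-$ is symmetric. On $U^0$ we perform the two contractions in succession.

Applying the final maps of these contractions to shortest paths also shows two further facts. The metric of $Y$ restricts to the intrinsic metrics of $Y^\pm$, and $\alpha$ is a geodesic circle.

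\textbf{Step 3.} \emph{Comparison of the twists.}

Apply Steps 1 and 2 to $Y_t$. The metric spaces $Y^\pm$ and $\alpha$ do not depend on $t$. By the gluing theorem, $\Rips(Y_t,r)$ is equivalent, compatibly with increasing $r$, to the double mapping cylinder of
$$
\Rips(Y^+,r)\longleftarrow\Rips(\alpha,r)\xrightarrow{\ R_t\ }\Rips(Y^-,r),
$$
where $R_t$ is induced by the rotation of $\alpha$. Replacing the three complexes by their metric thickenings does not change the persistent homology of this cylinder. Rotations act continuously on $\Rips^m(\alpha,r)$. Hence the map $(\mu,s)\mapsto(R_{st}\mu,s)$ of $\Rips^m(\alpha,r)\times[0,1]$ extends by the identity to a homeomorphism from the double mapping cylinder for $t$ to the one for $0$. These homeomorphisms commute with increasing $r$, which proves the first assertion.

Finally, take a simple closed geodesic that crosses $\alpha$. The length of its geodesic representative in $Y_t$ is a strictly convex function of $t$ \cite{Ker}, so it takes uncountably many values. Each length spectrum is countable, and the second assertion follows.
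\end{proof}

\begin{Cor}
The Rips barcodes of two closed Riemannian manifolds do not determine the Rips barcodes of their Riemannian product.
\end{Cor}

\begin{proof}
Choose $Y_t$ and $Y_{t'}$ with different length spectra. They have the same barcodes by Theorem \ref{ThmTwist}. By Theorem \ref{ThmSpectrum}, the barcodes of $Y_t\times S_T$ and $Y_{t'}\times S_T$ over $\ZZ/2$ differ for all large $T$.
\end{proof}

For the maximum metric, by contrast, the Rips complex of a product is homotopy equivalent to the product of the Rips complexes \cite{AA,LMO}.

\section{An example of interpretation}\label{SectExample}

Let $M$ have negative curvature. Each non-trivial free homotopy class contains exactly one closed geodesic, which is a non-degenerate minimum of the energy, and the trivial class contains none \cite{Kli}. Hence $\La^{<\la}M$ is homotopy equivalent to the disjoint union of $M$ and $n(\la)$ circles, where $n(\la)$ is the number of closed geodesics shorter than $\la$. In the range of Theorem \ref{ThmMain} we obtain
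$$
\Rips\big(M\times S_T,r(\la)\big)\simeq\Sigma^{2l}(S^1\times M)\ \vee\ \bigvee_{n(\la)}\big(S^{2l}\vee S^{2l+1}\vee S^{2l+1}\vee S^{2l+2}\big).
$$
The barcode in the window $r(0)<r<r(\kappa\sqrt{2l+1})$ therefore reads as follows.
\begin{enumerate}
\item The reduced homology of $S^1\times M$, shifted up by $2l$ dimensions, is present throughout the window. It is the footprint of the constant loops, and it includes the $(2l+1)$-dimensional bar of the geodesic circles $\{x\}\times S_T$.
\item Each closed geodesic of length $\la$ gives birth to four bars at $r(\la)$, in dimensions $2l$, $2l+1$, $2l+1$ and $2l+2$. They last until the end of the window.
\item There are no other bars. In particular, the $2l$-th Betti number at scale $r(\la)$ is exactly the counting function $n(\la)$ of the length spectrum.
\end{enumerate}
The lengths below $\kappa\sqrt{2l+1}$, with their multiplicities, are thus the numbers
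$$
\sqrt{(2l+1)^2b^2-l^2T^2},
$$
where $b$ runs through the births of the $2l$-dimensional bars in the window.

\begin{thebibliography}{99}

\bibitem{AA} Adamaszek, M., Adams, H.: \emph{The Vietoris--Rips complexes of a circle}, Pacific J. Math. 290 (2017), 1--40.

\bibitem{Glue} Adamaszek, M., Adams, H., Gasparovic, E., Gommel, M., Purvine, E., Sazdanovic, R., Wang, B., Wang, Y., Ziegelmeier, L.: \emph{On homotopy types of Vietoris--Rips complexes of metric gluings}, J. Appl. Comput. Topol. 4 (2020), 425--454.

\bibitem{ABF} Adams, H., Bush, J., Frick, F.: \emph{Metric thickenings, Borsuk--Ulam theorems, and orbitopes}, Mathematika 66 (2020), 79--102.

\bibitem{Ano} Anosov, D.V.: \emph{On generic properties of closed geodesics}, Math. USSR Izv. 21 (1983), 1--29.

\bibitem{Bott} Bott, R.: \emph{Lectures on Morse theory, old and new}, Bull. Amer. Math. Soc. 7 (1982), 331--358.

\bibitem{Bus} Buser, P.: \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

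\bibitem{Gil} Gillespie, P.: \emph{Vietoris thickenings and complexes are weakly homotopy equivalent}, J. Appl. Comput. Topol. 8 (2024), 35--53.

\bibitem{GGM} Ginzburg, V.L., G\"urel, B.Z., Mazzucchelli, M.: \emph{Barcode entropy of geodesic flows}, arXiv:2212.00943.

\bibitem{Hat} Hatcher, A.: \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Haus} Hausmann, J.-C.: \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, Ann. of Math. Stud. 138 (1995), 175--188.

\bibitem{Ker} Kerckhoff, S.P.: \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{Kli} Klingenberg, W.: \emph{Riemannian Geometry}, 2nd ed., de Gruyter, 1995.

\bibitem{LMO} Lim, S., M\'emoli, F., Okutan, O.B.: \emph{Vietoris--Rips persistent homology, injective metric spaces, and the filling radius}, Algebr. Geom. Topol. 24 (2024), 1019--1100.

\bibitem{MW} M\'emoli, F., Wang, Q.: \emph{Critical diameters and Vietoris--Rips filtrations}, arXiv:2609.33009.

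\bibitem{Mil} Milnor, J.: \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{Moy} Moy, M.: \emph{Vietoris--Rips metric thickenings of the circle}, arXiv:2206.03539.

\bibitem{Pet} Petersen, P.: \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{ZV} Virk, \v Z.: \emph{1-dimensional intrinsic persistence of geodesic spaces}, J. Topol. Anal. 12 (2020), 169--207.

\bibitem{Foot} Virk, \v Z.: \emph{Footprints of geodesics in persistent homology}, arXiv:2103.07158.

\bibitem{Sel} Virk, \v Z.: \emph{Persistent homology with selective Rips complexes detects geodesic circles}, arXiv:2108.07460.

\bibitem{Wol} Wolpert, S.: \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. 109 (1979), 323--351.

\end{thebibliography}
\end{document}
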